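\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\smallo}{\mathfrak{o}}
\newcommand{\Tnt}{T^{\mathrm{nt}}_{\exp}}
\newcommand{\Tom}{T^{\omega}_{\log}}
\renewcommand{\preceq}{\preccurlyeq}
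\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of model completeness for transseries with exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kaplan's theorem that the valued differential field of transseries with its exponential is model complete, including the model companion and model completion statements.
A change of generators lets us adjoin new monomials as exponentials, which removes the need to estimate how well their logarithms can be approximated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The field $\T$ of logarithmic-exponential transseries goes back to Dahn and G\"oring~\cite{DG87} and to \'Ecalle~\cite{Eca92}.
It carries an ordering, a valuation, a derivation, and an exponential.
Aschenbrenner, van den Dries, and van der Hoeven~\cite{ADH17} proved model completeness in the language without the exponential, and asked about the full structure $\T_{\exp}$.
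Kaplan~\cite{Kap} answered their question, and our purpose is to simplify his proof.

\begin{theoremA}[Kaplan; Corollary~\ref{cor:T}]\label{thm:A}
The ordered valued differential exponential field $\T_{\exp}$ has a model complete theory.
\end{theoremA}

Behind this is a more precise result.
Let $T_{\log}$ be the theory of logarithmic $H$-fields whose constant field is elementarily equivalent to the real exponential field $\R_{\exp}$.
Adding $\omega$-freeness gives a theory $\Tom$, and further adding newtonianity and surjectivity of the logarithm gives $\Tnt$; see Section~\ref{sec:log}.

\begin{theoremA}[Kaplan; Theorems~\ref{thm:main} and~\ref{thm:complete}]\label{thm:B}
The theory $\Tnt$ is model complete, is the model companion of $T_{\log}$, and is the model completion of $\Tom$.
It becomes complete once we specify whether the derivation is small.
\end{theoremA}

Our proof rests on Wilkie's theorem~\cite{Wil96} and on results from~\cite{ADH17} about $H$-fields without a logarithm, all stated in Section~\ref{sec:prelim}.
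No result of~\cite{Kap} is used.
We do not revisit the other topics of that paper, such as local o-minimality, Hardy fields, and surreal numbers.

\subsection*{Strategy and outline}
An embedding $j$ of differential fields respects the logarithm of an element $t$ up to an additive constant, and the task is to make these constants vanish.
It is enough to do so for elements whose values span the value group.
If $t$ is adjoined \emph{after} $\log t$ and has a new value, this is easy: multiply the image of $t$ by a constant.

The hard case is an extension $F\langle f\rangle$ whose value group has infinitely many new generators $v\mathfrak m_0,v\mathfrak m_1,\ldots$.
In~\cite[Section~5]{Kap}, the elements $\log\mathfrak m_n$ are adjoined afterwards, as integrals.
To control their images, one shows that none of them lies within bounded distance of the henselian field generated so far.
That argument uses Kuhlmann's theorem on approximation in henselizations~\cite{Kuh11}, a sharpening of Gehret's rational Kaplansky lemma~\cite{Geh17}, two propositions on approximating integrals, compositional conjugation, and a family of auxiliary derivations.

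We avoid this approximation problem.
Lemma~\ref{lem:key} provides elements $t_0,t_1,\ldots$ with independent new values such that
\[
\log t_n\in F\langle t_{n+1}\rangle,\qquad \Gamma_{F\langle t_n\rangle}=\Gamma_F\oplus\bigoplus_{k\geq n}\Z\,vt_k.
\]
Up to sign, $t_{n+1}$ is either $a\log t_n$ or the reciprocal of an integral of $a/\log t_n$, for some $a\in F$.
We embed $F\langle t_n\rangle$ in any way, and then adjoin $t_{n-1},\ldots,t_0$ in this order.
Each of them comes after its logarithm, so only the easy case occurs.
Compactness then handles all the $t_n$ at once.

Section~\ref{sec:log} introduces logarithms and extends every model of $T_{\log}$ to a model of $\Tnt$.
Section~\ref{sec:ext} has the elementary extension lemmas, Section~\ref{sec:vg} has the argument just described, and Section~\ref{sec:mc} deduces the theorems.

\subsection*{Earlier work and credit}
The definitions, the treatment of constants by Wilkie's theorem, and the idea of testing an embedding on generators of the value group are taken from~\cite{Kap}.
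So is the order of the adjunctions in Proposition~\ref{prop:gap}, although the justification here is shorter; Section~\ref{sec:ext} and Lemma~\ref{lem:log} also have counterparts there.
The case division in Proposition~\ref{prop:embed} comes from~\cite[Section~16.2]{ADH17}.
Lemma~\ref{lem:reduced} and the computation~\eqref{eq:simple} are versions of arguments in~\cite[Section~16.1]{ADH17}.
Exponentials on Liouville closed $H$-fields, as in Proposition~\ref{prop:exist}, were studied in~\cite[Section~7]{AD05}.
Putting logarithms before exponentials in an embedding argument is familiar from~\cite[Section~4]{DMM94}.
The new ingredient is Lemma~\ref{lem:key}, together with its use in Proposition~\ref{prop:cofinal}.

\section{Preliminaries}\label{sec:prelim}
Our notation is that of~\cite{ADH17}.
For $\gamma$ in an ordered abelian group $\Gamma$, we write $[\gamma]$ for its archimedean class, so $[\alpha]<[\beta]$ means that $n|\alpha|<|\beta|$ for all $n\geq1$.
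We have $[\alpha+\beta]\leq\max([\alpha],[\beta])$, with equality if $[\alpha]\neq[\beta]$.
The superscripts in $\Gamma^<$, $\Gamma^>$, $\Gamma^{\neq}$ select the negative, positive, and nonzero elements, and $\Q\Gamma$ is the divisible hull.
In a differential field, $g^\dagger\coloneqq g'/g$, and $F\langle y\rangle$ is the differential field generated by $y$ over $F$.
We shorten ``differentially algebraic'' to ``d-algebraic''.

\begin{fact}[\cite{Wil96}]\label{fact:wilkie}
The theory of the ordered exponential field $\R_{\exp}$ is model complete.
\end{fact}

\subsection{\texorpdfstring{$H$}{H}-fields and asymptotic couples}
Let $K$ be an ordered differential field with constant field $C=C_K$, let $\cO$ be the convex hull of $C$, and let $\smallo$ be the maximal ideal of $\cO$.
Then $K$ is an \textbf{$H$-field} if $\cO=C+\smallo$ and every $f>C$ has $f'>0$.
The valuation given by $\cO$ is $v\colon K^\times\to\Gamma_K$.
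We write $f\preceq g$, $f\prec g$, $f\asymp g$ for $vf\geq vg$, $vf>vg$, $vf=vg$, and $f\sim g$ for $f-g\prec g$.
Embeddings of $H$-fields respect the ordering, the derivation, and $\preceq$.
An $H$-field extension is \textbf{immediate} if it has the same value group and constant field.
The derivation is \textbf{small} if it maps $\smallo$ into $\smallo$.

\begin{fact}[{\cite[Lemmas~6.5.4 and~10.5.2, Section~9.1]{ADH17}}]\label{fact:couple}
Let $K$ be an $H$-field.
For $g\in K^\times$ with $\gamma=vg\neq0$, the values $\gamma^\dagger\coloneqq v(g^\dagger)$ and $\gamma'\coloneqq v(g')=\gamma+\gamma^\dagger$ depend only on $\gamma$.
For $\alpha,\beta\in\Gamma_K^{\neq}$:
\begin{enumerate}
\item\label{c:mono} if $\alpha<\beta$, then $\alpha'<\beta'$;
\item\label{c:class} if $[\alpha]\leq[\beta]$, then $\alpha^\dagger\geq\beta^\dagger$, so $\alpha^\dagger$ depends only on $[\alpha]$;
\item\label{c:slow} if $\alpha\neq\beta$, then $[\alpha^\dagger-\beta^\dagger]<[\alpha-\beta]$;
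\item\label{c:sep} if $\beta>0$, then $\alpha^\dagger<\beta'$.
\end{enumerate}
\end{fact}

Suppose that $g\succ1$, or that $f,g\prec1$ and $g\neq0$.
Then~\ref{c:mono} and $\cO=C+\smallo$ give
\begin{equation}\label{eq:hopital}
f\prec g\iff f'\prec g',\qquad f\sim g\iff f'\sim g'.
\end{equation}
The $H$-field $K$ is \textbf{grounded} if $\{\gamma^\dagger:\gamma\in\Gamma_K^{\neq}\}$ has a maximum.
It has \textbf{asymptotic integration} if each element of $\Gamma_K$ equals $\gamma'$ for some $\gamma\in\Gamma_K^{\neq}$.

\subsection{Closed \texorpdfstring{$H$}{H}-fields}
An $H$-field is \textbf{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative.
It is \textbf{closed} if it is also $\omega$-free and newtonian.
These two first-order conditions are defined in~\cite[Section~11.7 and Chapter~14]{ADH17}, and they enter only through the following facts.

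\begin{fact}[{\cite[Section~11.7, especially Corollary~11.7.15, and Theorem~13.6.1]{ADH17}}]\label{fact:omega}
Every $\omega$-free $H$-field has asymptotic integration.
An $H$-field $F$ is $\omega$-free in each of these cases:
\begin{enumerate}
\item\label{o:chain} $F$ is the union of a chain of $\omega$-free $H$-subfields;
\item\label{o:ground} $F$ is not grounded, but is a union of grounded $H$-subfields;
\item\label{o:alg} $F$ is d-algebraic over an $\omega$-free $H$-subfield;
\item\label{o:cof} $F$ is an $H$-subfield of an $\omega$-free $H$-field $K$, and $\Gamma_F^<$ is cofinal in $\Gamma_K^<$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Propositions~10.5.15 and~10.5.16]{ADH17}}]\label{fact:const}
Let $E$ be an $H$-field and $D$ an ordered field extension of $C_E$.
There is an $H$-field extension $E(D)$ of $E$, generated by $D$, with constant field $D$ and value group $\Gamma_E$.
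For any $H$-field extension $L$ of $E$, each ordered field embedding $D\to C_L$ over $C_E$ extends to an $H$-field embedding $E(D)\to L$ over $E$.
\end{fact}

\begin{fact}\label{fact:newton}
Let $F$ be a real closed $\omega$-free $H$-field.
\begin{enumerate}
\item\label{n:exist} $F$ has an immediate d-algebraic newtonian $H$-field extension that embeds over $F$ into every closed $H$-field extension of $F$ \cite[Corollaries~14.3.12 and~14.5.4]{ADH17}.
\item\label{n:int} If $F$ is newtonian, then each element of $F$ has an integral in $F$ \cite[Proposition~10.2.7 and Theorem~14.0.2]{ADH17}.
\item\label{n:imm} Let $F$ be newtonian, and let $y\notin F$ lie in an $H$-field extension with constant field $C_F$.
If $v(y-b)\in\Gamma_F$ for all $b\in F$, then $F\langle y\rangle$ is an immediate extension of $F$ \cite[Lemmas~11.4.7 and~11.4.8 and Theorem~14.0.2]{ADH17}.
\end{enumerate}
\end{fact}

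The usual hypothesis in~\ref{n:imm} is that $\{v(y-b):b\in F\}$ has no maximum.
Ours implies it: as the constant fields agree, each $y-b$ is $\sim d$ for some $d\in F$, and then $y-b-d\prec y-b$.

\begin{fact}[{\cite[Corollaries~14.5.10 and~16.2.5]{ADH17}}]\label{fact:closure}
Every $H$-field has a closed $H$-field extension.
An $\omega$-free $H$-field with real closed constant field has one with the same constant field.
\end{fact}

\begin{fact}[{\cite[Proposition~16.2.3]{ADH17}}]\label{fact:ADH}
Let $K$ and $L$ be closed $H$-fields, where $L$ is $|K|^+$-saturated, and let $F$ be an $\omega$-free $H$-subfield of $K$ with $C_F=C_K$.
Then every $H$-field embedding $F\to L$ extends to an $H$-field embedding $K\to L$.
\end{fact}

\section{Logarithms on \texorpdfstring{$H$}{H}-fields}\label{sec:log}
We recall the definitions of~\cite{Kap}.
A \textbf{logarithm} on an $H$-field $K$ is a strictly increasing group morphism $\log\colon K^>\to K$ satisfying
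\begin{enumerate}[label=\normalfont(L\arabic*)]
\item\label{L1} $\log(1+\smallo)\subseteq\smallo$;
\item\label{L2} $(\log g)'=g^\dagger$ for $g\in K^>$.
\end{enumerate}
By~\ref{L2}, it maps $C^>$ into $C$.
A \textbf{logarithmic $H$-field} is a henselian $H$-field with a logarithm such that $C$ is real closed and $\log(C^>)=C$.
It is an \textbf{exponential $H$-field} if $\log(K^>)=K$.
The inverse of $\log$ is written $\exp$.

The language $\cL_{\log}$ has symbols for the ring operations, $\leq$, $\preceq$, the derivation, and $\log$, with $\log g=0$ for $g\leq0$.
The models of $T_{\log}$ are the logarithmic $H$-fields with $(C,\exp)\equiv\R_{\exp}$.
The models of $\Tom$ are those that are $\omega$-free, and the models of $\Tnt$ are those that are $\omega$-free, newtonian, and exponential.

Every $K\models\Tnt$ is a closed $H$-field.
Indeed, $K^>\cong K$ is divisible, so $K$ is henselian with divisible value group and real closed residue field, and hence real closed.
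It has integrals by Fact~\ref{fact:newton}\ref{n:int}, and $a'=(\exp a)^\dagger$ for $a\in K$.

\begin{lemma}\label{lem:log}
Let $K$ be an $H$-field, let $\log\colon K^>\to K$ be a group morphism satisfying~\ref{L1} and~\ref{L2}, and let $g\in K^>$.
\begin{enumerate}
\item\label{l:one} If $g\sim1$ and $g\neq1$, then $\log g\sim g-1$.
\item\label{l:val} If $\gamma\coloneqq vg\neq0$, then $\lambda\coloneqq v(\log g)$ satisfies $\lambda<0$, $\lambda'=\gamma^\dagger$, and $[\lambda]<[\gamma]$.
Moreover, $\lambda$ depends only on $[\gamma]$.
\item\label{l:pos} If $g\succ1$, then $\log g>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{l:one}, use~\ref{L1} and apply~\eqref{eq:hopital} to $(\log g)'\sim(g-1)'$.
For~\ref{l:val}, Fact~\ref{fact:couple}\ref{c:sep} shows that $g^\dagger$ is not the derivative of an element of $\cO=C+\smallo$.
Thus $\lambda<0$ and $\lambda'=\gamma^\dagger$, and this equation determines $\lambda$ from $[\gamma]$.
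It also gives $\gamma^\dagger-\lambda^\dagger=\lambda\neq0$, so $[\lambda]<[\gamma-\lambda]$ by Fact~\ref{fact:couple}\ref{c:slow}, and hence $[\lambda]<[\gamma]$.
For~\ref{l:pos}, note that $\log g\succ1$ has the same sign as its derivative $g'/g>0$.
\end{proof}

\begin{proposition}\label{prop:exist}
Every $E\models T_{\log}$ is a substructure of a model of $\Tnt$.
\end{proposition}
\begin{proof}
Take a closed $H$-field $M_0\supseteq E$.
By quantifier elimination for real closed fields, the ordered field $C_{M_0}$ embeds over $C_E$ into some elementary extension $D$ of the exponential field $C_E$.
The $H$-field $M_0(D)$ is $\omega$-free by Fact~\ref{fact:omega}\ref{o:alg}, so it has a closed extension $M$ with constant field $D$.
We put a logarithm on $M$.

The group $V\coloneqq\{(g,b)\in M^>\times M:b'=g^\dagger\}$ is a $\Q$-vector space, and it projects onto $M^>$ with kernel $N\coloneqq\{1\}\times D$.
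Let $W\subseteq V$ be the graph of the logarithm on $E^>$, and let $U$ be the subgroup
\[
U\coloneqq\{(g,b)\in V:g\sim c\text{ and }b-\log c\prec1\text{ for some }c\in D^>\}.
\]
Each $g=c(1+\varepsilon)$ with $c\in D^>$ and $\varepsilon\prec1$ occurs as a first coordinate in $U$: an integral of $g^\dagger\asymp\varepsilon'$ is $\preceq1$ by~\eqref{eq:hopital}, and we may adjust it by a constant.
If $(g,b)\in U$ and $g\in E$, then the corresponding $c$ lies in $C_E$, so the constant $b-\log g$ is $\prec1$ by~\ref{L1}, and is therefore zero.
Hence $U+W$ meets $N$ trivially, and so does its $\Q$-span.

Choose a complement of $N$ in $V$ containing $U+W$.
It is the graph of a group morphism $\log\colon M^>\to M$ that satisfies~\ref{L1} and~\ref{L2} and extends the logarithms of $E$ and $D$.
Let $g>1$.
If $g\succ1$ or $g\sim1$, then $\log g>0$ by Lemma~\ref{lem:log}.
Otherwise $g\sim c$ for a constant $c>1$, and $\log g\sim\log c>0$.
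Thus $\log$ is strictly increasing.
Given $a\in M$, choose $g\in M^>$ with $g^\dagger=a'$.
Then $a-\log g\in D=\log(D^>)$, so $\log$ is surjective and $M\models\Tnt$.
\end{proof}

\section{Extensions of embeddings}\label{sec:ext}
\begin{convention}\label{conv}
From here through Proposition~\ref{prop:embed}, $K$ and $L$ are models of $\Tnt$, the $\cL_{\log}$-structure $L$ is $|K|^+$-saturated, $C\coloneqq C_K$, and $i\colon C\to C_L$ is an embedding of ordered exponential fields.
A \textbf{$C$-subfield} is a differential subfield of $K$ containing $C$; it is automatically an $H$-subfield.
An \textbf{embedding} of a $C$-subfield is an $H$-field embedding into $L$ that extends $i$.
\end{convention}

In this section, $j$ is an embedding of a $C$-subfield $F$.
We do not assume that $F$ is closed under logarithms.

\begin{definition}
We say that $j$ is \textbf{correct at} $g\in F^>$ if $\log g\in F$ and $j(\log g)=\log j(g)$.
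We call $j$ \textbf{admissible} if the values of the elements at which it is correct span $\Q\Gamma_F$ over $\Q$.
\end{definition}

Correctness at $g$ is inherited by all extensions of $j$.

\begin{lemma}\label{lem:test}
An admissible embedding $j\colon K\to L$ is an $\cL_{\log}$-embedding.
\end{lemma}
\begin{proof}
By~\ref{L2}, the group morphism $g\mapsto\log j(g)-j(\log g)$ on $K^>$ takes values in $C_L$.
It vanishes on $C^>$ by the choice of $i$, and on $1+\smallo$ by~\ref{L1}.
It therefore factors through a $\Q$-linear map $\Gamma_K\to C_L$, which is zero by admissibility.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $t\in K^>$, $t^*\in L^>$, and $p,q\in F$ satisfy $t'=pt+q$ and $(t^*)'=j(p)t^*+j(q)$.
Suppose that for all $k\geq1$ and $g\in F^\times$, the values $v(t^k/g)$ and $v((t^*)^k/j(g))$ are nonzero and have the same sign.
Then $\Gamma_{F(t)}=\Gamma_F\oplus\Z\,vt$, and $j$ extends to an embedding of $F(t)$ with $t\mapsto t^*$.
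\end{lemma}
\begin{proof}
Let $g_0,\ldots,g_n\in F$, not all zero.
The nonzero terms $g_kt^k$ have distinct values, and the terms $j(g_k)(t^*)^k$ are ordered by $\prec$ in the same way.
So for a single index $m$,
\[
\sum_kg_kt^k\sim g_mt^m,\qquad\sum_kj(g_k)(t^*)^k\sim j(g_m)(t^*)^m.
\]
This gives the value group, and shows that $t\mapsto t^*$ defines a field embedding extending $j$ that respects signs and $\preceq$.
It commutes with the derivation because it does so on $F$ and at $t$.
\end{proof}

\begin{corollary}\label{cor:exp}
Let $t\in K^>$ with $\log t\in F$ and $vt\notin\Q\Gamma_F$.
Suppose that $j$ extends to an embedding $\iota$ of $K$; by Fact~\ref{fact:ADH}, this holds whenever $F$ is $\omega$-free.
Then $\Gamma_{F(t)}=\Gamma_F\oplus\Z\,vt$, and $j$ extends to an embedding of $F(t)$ that is correct at $t$ and sends $t$ to $c\,\iota(t)$ for some $c\in C_L^>$.
\end{corollary}
\begin{proof}
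Put $p\coloneqq(\log t)'\in F$ and $t^*\coloneqq\exp j(\log t)$.
Both $t^*$ and $\iota(t)$ are positive with logarithmic derivative $j(p)$, so $t^*=c\,\iota(t)$ with $c\in C_L^>$.
In particular $t^*\asymp\iota(t)$, and Lemma~\ref{lem:monomial} applies.
\end{proof}

\begin{corollary}\label{cor:tower}
Suppose that $j$ is admissible.
Let $y\in K^>$ and $y^*\in L^>$ with $y'\in F$ and $(y^*)'=j(y')$.
Assume that $vy$ and $vy^*$ are nonzero of the same sign, and that $[vy]<[vg]$ and $[vy^*]<[vj(g)]$ for all $g\in F^\times$ with $g\not\asymp1$.
Then $j$ extends to an admissible embedding of an $\omega$-free $C$-subfield containing $y$.
\end{corollary}
\begin{proof}
Set $y_0\coloneqq y$ and $y_{n+1}\coloneqq|\log y_n|$, and define $y_n^*$ likewise.
Lemma~\ref{lem:monomial} extends $j$ to $F(y)$ by $y\mapsto y^*$.
The least nonzero archimedean class of $\Gamma_{F(y)}$ is $[vy]$, so by Lemma~\ref{lem:log} the assumptions on $F,y,y^*$ hold again for $F(y),y_1,y_1^*$.
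Iterating, we extend $j$ to $G\coloneqq F(y_0,y_1,\ldots)$ by $y_n\mapsto y_n^*$.
This extension is correct at each $y_n$, and $\Gamma_G=\Gamma_F\oplus\bigoplus_n\Z\,vy_n$, so it is admissible.
By Fact~\ref{fact:couple}\ref{c:class}, each $F(y_0,\ldots,y_n)$ is grounded, the maximum being $v(y_n^\dagger)$.
As $y_{n+1}^\dagger=y_n^\dagger/\log y_n\prec y_n^\dagger$, their union $G$ is not grounded.
So $G$ is $\omega$-free by Fact~\ref{fact:omega}\ref{o:ground}.
\end{proof}

\section{Enlarging the value group}\label{sec:vg}
Throughout this section, $F$ is a $C$-subfield that is a closed $H$-field with $\log(F^>)=F$, and $j$ is an admissible embedding of $F$.
We write $\Gamma\coloneqq\Gamma_F$, a divisible group.
We extend $j$ in two situations, according to whether $\Gamma^<$ is cofinal in $\Gamma_K^<$.

\subsection{The non-cofinal case}
\begin{proposition}\label{prop:gap}
If $\Gamma^<$ is not cofinal in $\Gamma_K^<$, then $j$ extends to an admissible embedding of an $\omega$-free $C$-subfield properly containing $F$.
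\end{proposition}
\begin{proof}
Take $y\in K^>$ whose value $\eta$ satisfies $\Gamma^<<\eta<0$.
By divisibility, $[\eta]<[\gamma]$ for all $\gamma\in\Gamma^{\neq}$.
Put $z\coloneqq y'>0$ and $u\coloneqq\log z$.
Given $g\in F^>$, choose $\gamma\in\Gamma^{\neq}$ with $\gamma'=vg$.
Then $v(z/g)=(\eta-\gamma)+(\eta^\dagger-\gamma^\dagger)$, so Fact~\ref{fact:couple}\ref{c:slow} gives
\begin{equation}\label{eq:gap}
[v(z/g)]=[\gamma].
\end{equation}
Since $g$ was arbitrary and $\Gamma$ is divisible, it follows that $vz\notin\Gamma$ and that every nonzero element of $\Gamma+\Z\,vz$ has archimedean class greater than $[\eta]$.
Taking $h\in F^>$ with $vh=\gamma$, we also get from~\eqref{eq:gap} and Lemma~\ref{lem:log}\ref{l:val} that
\[
v(u-\log g)=v(\log h)\in\Gamma.
\]
As $\log(F^>)=F$, Fact~\ref{fact:newton}\ref{n:imm} shows that $F\langle u\rangle$ has value group $\Gamma$.

Extend $j$ to an embedding $\iota$ of $K$ by Fact~\ref{fact:ADH}.
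Corollary~\ref{cor:exp} extends $\iota|_{F\langle u\rangle}$ to an embedding $j_0$ of $F_0\coloneqq F\langle u\rangle(z)$ that is correct at $z$, with $j_0(z)=c\,\iota(z)$ for some $c\in C_L^>$.
Since $\Gamma_{F_0}=\Gamma\oplus\Z\,vz$, the embedding $j_0$ is admissible and induces the same map on $\Gamma_{F_0}$ as $\iota$.
The element $y^*\coloneqq c\,\iota(y)$ satisfies $y^*\asymp\iota(y)$ and $(y^*)'=j_0(y')$.
Thus Corollary~\ref{cor:tower} applies to $F_0,j_0,y,y^*$.
\end{proof}

\subsection{The cofinal case}
In this subsection we assume that $\Gamma^<$ is cofinal in $\Gamma_K^<$, and that
\begin{equation}\label{eq:best}
\text{for each }y\in K\setminus F\text{ there is }b\in F\text{ with }v(y-b)\notin\Gamma.
\end{equation}
By Fact~\ref{fact:omega}\ref{o:cof}, every $C$-subfield containing $F$ is then $\omega$-free.

\begin{proposition}\label{prop:cofinal}
If $F\neq K$, then $j$ extends to an admissible embedding of an $\omega$-free $C$-subfield properly containing $F$.
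\end{proposition}

The proof needs two lemmas.
Write $\equiv$ for congruence modulo $\Gamma$ in $\Gamma_K$, and call $\tau\in\Gamma_K^{\neq}$ \textbf{reduced} if $\tau^\dagger\notin\Gamma$.
By Fact~\ref{fact:couple}\ref{c:class}, the archimedean class of a reduced element contains no element of $\Gamma$.

\begin{lemma}\label{lem:reduced}\
\begin{enumerate}
\item\label{r:exist} Each $\alpha\in\Gamma_K\setminus\Gamma$ is congruent to a reduced element.
\item\label{r:near} For each $\alpha\in\Gamma_K^{\neq}$ there is $\delta\in\Gamma$ with $[\alpha^\dagger-\delta]<[\alpha]$.
\item\label{r:down} If $\sigma,\tau$ are reduced and $\sigma\equiv\tau^\dagger$, then $[\sigma]<[\tau]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{r:exist}, let $vg=\alpha$.
Each element of $F$ is $a^\dagger$ for some $a\in F^\times$, and $g^\dagger=a^\dagger$ would give $g\in Ca\subseteq F$.
So $g^\dagger\notin F$, and~\eqref{eq:best} provides $a\in F^\times$ with $v(g^\dagger-a^\dagger)\notin\Gamma$.
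Then $v(g/a)$ is reduced.

For~\ref{r:near}, use cofinality to choose $\gamma\in\Gamma$ with $0<|\gamma|<|\alpha|$.
Then $[\alpha^\dagger-\gamma^\dagger]<[\alpha-\gamma]\leq[\alpha]$.

For~\ref{r:down}, part~\ref{r:near} applied to $\tau$ gives $\beta\in\Gamma$ with $[\sigma+\beta]<[\tau]$.
Since $[\sigma]\neq[\beta]$, we have $[\sigma]\leq[\sigma+\beta]$.
\end{proof}

The next lemma is the main step.
It replaces $t^\dagger$ by an element that has the same value modulo $\Gamma$, but from which $\log t$ can be recovered without integrating.

\begin{lemma}\label{lem:key}
Let $t\in K^>$ have reduced value $\tau$.
Then there is $s\in K^>$ with reduced value such that $vs\equiv\tau^\dagger$ and $\log t\in F\langle s\rangle$.
\end{lemma}
\begin{proof}
Put $\lambda\coloneqq v(\log t)$, so $\lambda<0$ and $\lambda+\lambda^\dagger=\tau^\dagger$.
If $\lambda^\dagger\in\Gamma$, then $\lambda\equiv\tau^\dagger\notin\Gamma$, and by Lemma~\ref{lem:reduced}\ref{r:exist} we can take $s\coloneqq a\log t$ for a suitable $a\in F^\times$.

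Suppose $\lambda^\dagger\notin\Gamma$.
By Lemma~\ref{lem:reduced}\ref{r:near}, take $a\in F^\times$ with $[\lambda^\dagger-va]<[\lambda]$, and set
\[
\sigma\coloneqq\tau^\dagger-va=\lambda+(\lambda^\dagger-va).
\]
Then $[\sigma]=[\lambda]$, so $\sigma^\dagger=\lambda^\dagger$ and $\sigma$ is reduced.
Choose $w\in K^\times$ with
\[
w'=\frac{a}{\log t},
\]
subtracting a constant if necessary so that $w\not\asymp1$.
We have
\[
(vw)'=va-\lambda=-\sigma+\lambda^\dagger=(-\sigma)',
\]
so $vw=-\sigma$ by Fact~\ref{fact:couple}\ref{c:mono}.
Thus $s\coloneqq1/|w|$ has value $\sigma\equiv\tau^\dagger$, and $\log t=a/w'\in F\langle s\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cofinal}]
By~\eqref{eq:best} we have $\Gamma_K\neq\Gamma$.
Lemmas~\ref{lem:reduced}\ref{r:exist} and~\ref{lem:key} give $t_0,t_1,\ldots\in K^>$ with reduced values $\tau_0,\tau_1,\ldots$ such that
\[
\tau_{n+1}\equiv\tau_n^\dagger,\qquad\log t_n\in F\langle t_{n+1}\rangle\qquad\text{for all }n.
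\]
The classes $[\tau_n]$ strictly decrease by Lemma~\ref{lem:reduced}\ref{r:down}, and none of them meets $\Gamma$.
Hence the $\tau_n$ are $\Q$-linearly independent over $\Gamma$.

Fix $n$.
We claim that
\begin{equation}\label{eq:simple}
\Gamma_{F\langle t_n\rangle}=\Gamma\oplus\bigoplus_{k\geq n}\Z\tau_k.
\end{equation}
Choose $a_k\in F^\times$ with $va_k=\tau_k^\dagger-\tau_{k+1}$, and put $g_n\coloneqq t_n$ and $g_{k+1}\coloneqq g_k^\dagger/a_k$ for $k\geq n$.
Then $vg_k=\tau_k$ and $g_k'=a_kg_kg_{k+1}$, so $F\langle t_n\rangle=F(g_n,g_{n+1},\ldots)$.
Distinct monomials in the $g_k$ have values in distinct cosets of $\Gamma$, and~\eqref{eq:simple} follows.

For $m\leq n$, put $G_m\coloneqq F\langle t_m,\ldots,t_n\rangle$.
We show by downward induction on $m$ that $G_m$ has value group $\Gamma\oplus\bigoplus_{k\geq m}\Z\tau_k$, and that $j$ extends to an embedding of $G_m$ that is correct at $t_k$ for $m\leq k<n$.
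For $m=n$, use~\eqref{eq:simple} and Fact~\ref{fact:ADH}.
Suppose this holds for $m+1$.
Then $G_{m+1}$ is $\omega$-free, it contains $\log t_m$, and $\tau_m\notin\Q\Gamma_{G_{m+1}}$.
So $G_m=G_{m+1}(t_m)$, and Corollary~\ref{cor:exp} completes the step.
Taking $m=0$, we obtain an embedding $j_n$ of $F\langle t_0,\ldots,t_n\rangle$ that extends $j$ and is correct at $t_0,\ldots,t_{n-1}$.

Now let $G\coloneqq\bigcup_nF\langle t_0,\ldots,t_n\rangle$, so $\Gamma_G=\Gamma\oplus\bigoplus_k\Z\tau_k$.
Consider the $\cL_{\log}$-formulas in variables $(x_g)_{g\in G}$, with parameters from $j(F)$, which say that $g\mapsto x_g$ is an $H$-field embedding extending $j$ and that $x_{\log t_k}=\log x_{t_k}$ for each $k$.
Any finitely many of them are satisfied in $L$, using $j_n$ for large $n$.
There are at most $|K|$ variables and parameters, so by saturation they can all be satisfied at once.
This gives an embedding of $G$ that extends $j$ and is correct at every $t_k$, and is therefore admissible.
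Finally, $G$ is $\omega$-free and $t_0\in G\setminus F$.
\end{proof}

\section{Model completeness and completeness}\label{sec:mc}
We first combine the results above, still under Convention~\ref{conv}.

\begin{proposition}\label{prop:embed}
Every admissible embedding of an $\omega$-free $C$-subfield extends to an $\cL_{\log}$-embedding $K\to L$.
\end{proposition}
\begin{proof}
Admissibility and $\omega$-freeness pass to unions of chains.
By Zorn's lemma, the given embedding extends to some $j\colon F\to L$ that is maximal among admissible embeddings of $\omega$-free $C$-subfields.
By Lemma~\ref{lem:test}, it suffices to show that $F=K$.

Fact~\ref{fact:ADH} extends $j$ to any $C$-subfield $G\supseteq F$, and this extension is admissible if $\Gamma_G\subseteq\Q\Gamma_F$.
By maximality,
\begin{equation}\label{eq:max}
\text{if }G\supseteq F\text{ is an $\omega$-free $C$-subfield with }\Gamma_G\subseteq\Q\Gamma_F,\text{ then }G=F.
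\end{equation}
Recall that d-algebraic extensions of $F$ in $K$ are $\omega$-free.
Applying~\eqref{eq:max} to the real closure of $F$ in $K$, and then to a copy in $K$ of the extension in Fact~\ref{fact:newton}\ref{n:exist}, we find that $F$ is real closed and newtonian.
So $F$ is closed under integration, and $\log(F^>)\subseteq F$ because $C\subseteq F$.

Next, let $a\in F$ and suppose that $t\coloneqq\exp a\notin F$.
The $C$-subfield $F(t)$ is d-algebraic over $F$, so it is $\omega$-free.
Corollary~\ref{cor:exp} and maximality force $vt\in\Gamma_F$.
Let $b\in F$.
If $b\not\sim t$, then $v(t-b)=\min(vt,vb)$.
If $b\sim t$, then $t-b\sim b(a-\log b)\in F$ by Lemma~\ref{lem:log}\ref{l:one}.
In both cases $v(t-b)\in\Gamma_F$, so $F(t)$ is immediate over $F$ by Fact~\ref{fact:newton}\ref{n:imm}, contrary to~\eqref{eq:max}.
Hence $\log(F^>)=F$.
It follows that $F$ is Liouville closed, so the standing assumptions of Section~\ref{sec:vg} hold.

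By Proposition~\ref{prop:gap} and maximality, $\Gamma_F^<$ is cofinal in $\Gamma_K^<$.
For $y\in K\setminus F$, the $C$-subfield $F\langle y\rangle$ is therefore $\omega$-free, so by~\eqref{eq:max} it is not immediate over $F$.
Fact~\ref{fact:newton}\ref{n:imm} now gives~\eqref{eq:best}, and $F=K$ by Proposition~\ref{prop:cofinal} and maximality.
\end{proof}

\begin{theorem}\label{thm:main}
The theory $\Tnt$ is model complete, is the model companion of $T_{\log}$, and is the model completion of $\Tom$.
\end{theorem}
\begin{proof}
Suppose $E\models\Tom$ is a substructure of both $K,L\models\Tnt$, where $L$ is $|K|^+$-saturated.
We claim that there is an $\cL_{\log}$-embedding $K\to L$ over $E$.
By Fact~\ref{fact:wilkie}, the exponential fields $C=C_K$ and $C_L$ are elementary extensions of $C_E$, so saturation gives an ordered exponential field embedding $i\colon C\to C_L$ over $C_E$.
Fact~\ref{fact:const} extends $i$ to an $H$-field embedding of $E(C)\subseteq K$ into $L$ over $E$.
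This embedding is admissible because $\Gamma_{E(C)}=\Gamma_E$, and $E(C)$ is $\omega$-free by Fact~\ref{fact:omega}\ref{o:alg}.
The claim follows from Proposition~\ref{prop:embed}.

If $E\subseteq K$ are models of $\Tnt$, we may take for $L$ a sufficiently saturated elementary extension of $E$.
The claim shows that $E$ is existentially closed in $K$, so $\Tnt$ is model complete by Robinson's test.
Since $T_{\log}\subseteq\Tom\subseteq\Tnt$, Proposition~\ref{prop:exist} shows that $\Tnt$ is the model companion of both smaller theories.
Finally, if $K_1,K_2\models\Tnt$ extend $E\models\Tom$, the claim embeds $K_1$ over $E$ into an elementary extension of $K_2$.
This embedding is elementary, so $K_1$ and $K_2$ are elementarily equivalent over $E$.
Thus $\Tnt$ is the model completion of $\Tom$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $K,L\models\Tnt$.
If both have small derivation, or neither does, then $K$ and $L$ are elementarily equivalent.
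\end{theorem}
\begin{proof}
We may assume that $L$ is $|K|^+$-saturated.
The exponential fields $C$ and $C_L$ are elementarily equivalent, so there is an ordered exponential field embedding $i\colon C\to C_L$.
It is admissible, as $\Gamma_C=\{0\}$.
Take $x\in K$ with $x'=1$ and $x\not\asymp1$, and take $x^*\in L$ likewise.
If $x\succ1$, then $x>0$ and the derivation is small by~\eqref{eq:hopital}.
If $x\prec1$, then the derivation is not small, and $x<0$ because $(1/x)'<0$.
The same dichotomy holds for $x^*$, so Corollary~\ref{cor:tower} applies with $F=C$, $y=|x|$, and $y^*=|x^*|$.
Proposition~\ref{prop:embed} then gives an $\cL_{\log}$-embedding $K\to L$, which is elementary by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:T}
The theory of $\T_{\exp}$ is axiomatized by $\Tnt$ together with smallness of the derivation.
It is model complete, with either $\log$ or $\exp$ as a primitive.
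\end{corollary}
\begin{proof}
By~\cite[Corollary~15.0.2 and Appendix~A]{ADH17}, $\T$ is a closed $H$-field with small derivation and constant field $\R$, and its logarithm is a surjective logarithm extending the real one.
So $\T_{\exp}\models\Tnt$, and Theorems~\ref{thm:main} and~\ref{thm:complete} apply.
An $H$-field embedding between models commutes with $\exp$ exactly when it commutes with $\log$, so the choice of primitive does not affect model completeness.
\end{proof}

\end{document}
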